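\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[margin=1in]{geometry}

\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Or}{\mathrm{O}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Nbar}{\overline{\mathcal{N}}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\cInd}{c-Ind}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\diag}{diag}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

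\begin{document}

\title[Reflections and the Langlands parameter]{Reflections and the Langlands Parameter of a Dyadic Supercuspidal Representation: Even Orthogonal Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 11S37, 22E50; Secondary 11E08, 11F70}
\keywords{Supercuspidal representation, Local Langlands correspondence, dyadic field, spinor norm}

\begin{abstract}
Adrian and Kaplan found the tame quadratic characters in the Langlands parameter of a simple supercuspidal representation of $\SO_{2l}$. Over a dyadic field, we extend their criterion to a larger class of supercuspidal representations, to wildly ramified characters, and to twists of every rank. The representations are induced from the congruence subgroups of a norm for which the quadratic form is nearly additive. We compute their parameters completely, from the roots of a polynomial of degree $2l$. For the split group they fill out, up to a quadratic twist, all the $L$-packets for which wild inertia acts by involutions and the adjoint representation has a single positive slope.
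\end{abstract}

\maketitle

\section{Introduction}\label{introduction}
Let $F$ be a $p$-adic field and let $\pi$ be a simple supercuspidal representation \cite{GR} of the split group $\SO_{2l}(F)$, induced from a character $\chi$. Adrian and Kaplan \cite[Theorem~1.1]{AK} decided for which tamely ramified quadratic characters $\tau$ of $F^*$ the factor $\gamma(s,\pi\times\tau,\psi)$ has a pole at $s=1$. Their answer involves one element $g_\chi$ of the inducing subgroup. This element is a product of two reflections, and their theorem can be restated in terms of the spinor norm $\sn$: the pole occurs exactly when
\begin{align}\label{AK}
\chi(g_\chi)=\tau(\sn(g_\chi)).
\end{align}
We show that for $p=2$ this is the first case of a general rule. The rule applies to representations which are not simple and to twists of any rank, and it yields the entire Langlands parameter $\varphi_\pi$.

For a simple supercuspidal $\pi$, the parameter is now known. It was found by Oi \cite{Oi} for odd $p$, and by Adrian, Henniart, Kaplan and Oi \cite{AHKO} for all $p$, with the help of the formal degree conjecture. The dyadic symplectic groups were treated in \cite{HO}. When $p$ is odd, the theory of types leads much further; see Blondel, Henniart and Stevens \cite{BHS} and Tam \cite{Tam}. Those methods exclude $p=2$. Fintzen and Schwein \cite{FS} construct tame supercuspidal representations for $p=2$, but our concern is with parameters for which the image of wild inertia lies in no torus. To our knowledge, the closest earlier result for these is the one of \cite{AHKO}, where the Swan conductor is $1$.

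From now on $p=2$. Let $\varpi$ be a uniformizer, let $\val\varpi=1$, and put $e_F=\val2$. Fix a number $r=2\eps<2e_F$ which is a quotient of two odd positive integers. We equip $V=F^{2l}$, $l\geq2$, with an additive norm $w$ and a quadratic form
\begin{align*}
q(v)=x_1^2+\varpi x_2^2+q_0(v),\qquad v=(x_1,\ldots,x_{2l}).
\end{align*}
Here $q_0$ is smaller than the first two terms by the amount $\eps$, and its polar form is perfect at that level. The precise conditions, and our choice of $\psi$, are given in \S~\ref{notation}. We assume that $\SO(V)$ is quasi-split. Put
\begin{align}\label{Gamma}
\Gamma_t=\{g\in\Or(V):w(gv-v)\geq w(v)+\eps+t\text{ for all }v\},\qquad \Gamma=\Gamma_0,
\end{align}
and $\Gamma_{t+}=\bigcup_{t'>t}\Gamma_{t'}$. The group $\Gamma$ contains the reflection in every nonzero vector $v$ with $\val q(v)=2w(v)$. More generally, if $E/F$ is tamely ramified, such a vector $v\in V\otimes E$ defines an element $g_v\in\Gamma/\Gamma_{\eps+}$, which plays the role of the product of the conjugates of the reflection in $v$.

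Let $\varrho$ be an irreducible representation of the finite group $\Gamma/\Gamma_{\eps+}$. It is scalar on $\Gamma_{0+}$, and the scalar is described by a bilinear form on $V$ (see \S~\ref{supercuspidals}). Let $Q$ be the associated quadratic form, let $V_0\subset V$ be the subspace $x_1=x_2=0$, and set
\begin{align}\label{f}
f(T)=\det(Q+Tq_0)+\varpi(T-4T^2)\det\big((Q+Tq_0)|_{V_0}\big),
\end{align}
where $\det$ is the Gram determinant of the polar form. This polynomial has degree $2l$. Call a root $\beta$ \emph{isolated} if $\val(\beta-\beta')=-r$ for each of the other $2l-1$ roots $\beta'$. In this case $E=F(\beta)$ is tamely ramified, and the orthogonal complement of $V_0\otimes E$ with respect to $Q+\beta q_0$ is a plane $P_\beta\subset V\otimes E$. Put $\psi_E=\psi\circ\tr_{E/F}$. Let $\mu_E$ be the unramified quadratic character of $E^*$ whose restriction to $F^*$ is $\det\Ind_{W_E}^{W_F}1$. Throughout, a quadratic character is allowed to be trivial.

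\begin{thm}\label{main}
Let $\beta$ be an isolated root of $f$ and $E=F(\beta)$.
\begin{enumerate}[leftmargin=*]
\item\label{main1} There is a unique quadratic character $\eta_\beta$ of $E^*$ such that $\eta_\beta(1+z)=\psi_E(\beta z)$ for $\val z>\eps$, and
\begin{align*}
\varrho(g_vg_{v'})=\eta_\beta\big(q(v)q(v')\big)\qquad\text{for all nonzero }v,v'\in P_\beta.
\end{align*}
\item\label{main2} The representation $\varphi_\beta=\Ind_{W_E}^{W_F}(\eta_\beta\mu_E)$ is irreducible. It is a summand of $\varphi_\pi$ for every irreducible tempered representation $\pi$ of $\Or(V)$ which contains $\varrho$.
\item\label{main3} If all the roots of $f$ are isolated, then $\pi=\cInd_\Gamma^{\Or(V)}\varrho$ is irreducible and supercuspidal, and $\varphi_\pi=\bigoplus_\beta\varphi_\beta$, where $\beta$ runs over the Galois orbits of roots.
\end{enumerate}
\end{thm}

The restriction of $\pi$ to $\SO(V)$ has one or two irreducible constituents, with the same parameter and $\gamma$-factors as $\pi$. In the language of \cite{AK} we obtain the following.

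\begin{cor}\label{poles}
Let $\pi$ be as in Theorem~\ref{main}~\eqref{main3} and let $\tau$ be an irreducible unitary supercuspidal representation of $\GL_n(F)$, $n\geq1$. Then $\gamma(s,\pi\times\tau,\psi)$ has a pole at $s=1$ if $\varphi_\tau$ is one of the $\varphi_\beta$, and is holomorphic and nonzero there otherwise. A quadratic character $\tau$ gives a pole if and only if, for some root $\beta\in F$,
\begin{align*}
\tau(1+z)=\psi(\beta z)\quad(\val z>\eps),\qquad\varrho(g)=\tau(\sn(g))\quad(g\in\SO(P_\beta)).
\end{align*}
\end{cor}

The simple supercuspidal representations occur for $r=1/(2l-1)$. For them the only root in $F$ is $0$, and the criterion reduces to \eqref{AK} (Proposition~\ref{simple}). The next theorem describes the range of the construction on the Galois side.

\begin{thm}\label{exhaustion}
Let $\varphi:W_F\to\SO_{2l}(\C)$ be a parameter such that wild inertia acts by elements of order at most $2$, and $\wedge^2\varphi$ has a single slope $r>0$. Then there are a split space $V$ as above and a quadratic character $\tau_0$ of $F^*$, such that every representation of $\Or(V)$ in the $L$-packet of $\varphi$ has the form $\pi\otimes(\tau_0\circ\sn)$, with $\pi$ as in Theorem~\ref{main}~\eqref{main3}.
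\end{thm}

The proof gives $V$, $w$ and $Q$ explicitly. The theorem applies, for instance, to $\varphi_0\oplus\det\varphi_0$, where $\varphi_0$ is induced from a quadratic character of a totally ramified extension of degree $2l-1$, with any Swan conductor prime to $2l-1$. At the other extreme, suppose the residue field contains $2l$ distinct elements with sum $0$. Lifting them to $S_j\in F$ and taking the characters $\eta_{S_jxy}$ of Proposition~\ref{characters}, we get supercuspidal representations of $\SO_{2l}$ for which $2l$ different quadratic twists have a pole.

Our tool is the standard intertwining operator, in place of the Rankin--Selberg integral. Following Shahidi \cite{Sh95} and Goldberg and Shahidi \cite{GS}, we write it as an integral of matrix coefficients, and here this integral can be summed. As in \cite{BHS}, the parameter is then identified by producing enough of its summands. Norms such as $w$ were used by Elomary and Tignol \cite{ET} to study the Witt group, and the parametrization of isometries by bilinear forms goes back to Wall \cite{Wall}.

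We note two limitations. First, we do not obtain a rule for all supercuspidal representations; in particular, we do not treat the roots which are not isolated. Second, the passage from intertwining operators to parameters relies on Arthur's work \cite{Art}, whose status is discussed in \cite[\S~1]{AHKO}. For generic supercuspidal representations of the split group, which is the setting of \cite{AK}, Theorem~\ref{main} and Corollary~\ref{poles} are independent of \cite{Art}. The formal degree conjecture is not used.

In \S~\ref{notation} we introduce the groups and the integral. The supercuspidal representations are constructed in \S~\ref{supercuspidals}, and the integral is evaluated in \S~\ref{computation}. The theorems are deduced in \S~\ref{parameter}. A description of the quadratic characters of a dyadic field, which is used throughout, is proved in \S~\ref{quadratic}.

\section{The groups and the intertwining operator}\label{notation}
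Let $\oo$, $\pp$ and $\kappa$ be the ring of integers of $F$, its maximal ideal and its residue field. Extend $\val$ to $\overline F$, and let $\Z_{(2)}$ be the ring of rational numbers with odd denominator. A finite extension $E/F$ is tame if and only if $\val E^*\subset\Z_{(2)}$. Our assumption on $r$ gives
\begin{align}\label{nojump}
0<\eps<e_F,\qquad\eps\notin\Z_{(2)},\qquad\eps/2\notin\tfrac12\Z_{(2)}.
\end{align}
Put $U_E^{t+}=\{1+z\in E:\val z>t\}$. The level of a character of $E^*$ is the least $t\geq0$ such that it is trivial on $U_E^{t+}$.

The group $2^{-1}\pp/\pp$ is the direct sum, over $-e_F<i\leq0$, of the groups $\{a\varpi^i\}$, where $a$ runs over the Teichm\"uller representatives. We fix a character $\psi$ of $F$, trivial on $\pp$, with
\begin{align}\label{psi}
\psi(a)=(-1)^{\tr_{\kappa/\mathbb{F}_2}a},\qquad\psi(a\varpi^i)=1\quad(-e_F<i<0).
\end{align}
For tame $E$, the character $\psi_E$ is trivial on $\pp_E$ and nontrivial on $\oo_E$. The following proposition is proved in \S~\ref{quadratic}.

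\begin{prop}\label{characters}
Let $E/F$ be tame.
\begin{enumerate}[leftmargin=*]
\item Let $R=R_1x^2+Sxy+R_2y^2$ be a form over $E$ with $\val R_1\geq-\eps$, $\val S\geq\frac12-\eps$ and $\val R_2\geq1-\eps$. Let $\beta\in E$ satisfy $\val\beta\geq-r$ and $\beta-4\beta^2\equiv S^2/\varpi\bmod\pp_E$. There is a quadratic character $\eta_R$ of $E^*$ such that
\begin{align*}
\eta_R(1+z)=\psi_E(\beta z)\quad(\val z>\eps),\qquad\eta_R(x^2+\varpi y^2)=\psi_E\Big(\frac{R(x,y)}{x^2+\varpi y^2}-R_1\Big).
\end{align*}
The nonzero values of $x^2+\varpi y^2$ together with $U_E^{r+}$ generate $E^*$, so $\eta_R$ depends only on $R$.
\item Every quadratic character of level at most $r$ agrees on $\oo_E^*$ with some $\eta_{Sxy}$.
\end{enumerate}
\end{prop}
Since $r<2e_F$, Hensel's lemma gives, for each $S$ as above, a $\beta$ with $\val\beta\geq-r$ and $\beta-4\beta^2=S^2/\varpi$.

By a norm on an $F$-space $V$ we mean a function $w(\sum x_ie_i)=\min(\val x_i+w_i)$. We say that the basis $(e_i)$ splits $w$, and call $w(v)$ the weight of $v$. The same formula extends $w$ to $V\otimes\overline F$, and the weights $w_i+w_j$ define a norm on $V\otimes V$. A bilinear form $D$, a quadratic form $Q$ or an operator $h$ has \emph{level} $t$ if on $V\otimes\overline F$, respectively,
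\begin{align*}
\val D(v,v')\geq w(v)+w(v')+t,\qquad\val Q(v)\geq2w(v)+t,\qquad w(hv)\geq w(v)+t.
\end{align*}
These conditions can be tested on the coefficients in a splitting basis. The form $D$ is \emph{perfect} of level $t$ if moreover $\val\det(D(e_i,e_j))=\sum(2w_i+t)$. In that case, for each $v\ne0$ there is $v'\ne0$, rational over the same field, for which the first inequality is an equality. We write $b_Q(v,v')=Q(v+v')-Q(v)-Q(v')$.

Now let $V=F^{2l}$, with a norm $w$ split by the standard basis, such that
\begin{align*}
w_1=0,\qquad w_2=\tfrac12,\qquad w_i\in\tfrac12\Z_{(2)}.
\end{align*}
Let $q_0$ be a quadratic form of level $\eps$ such that $b_{q_0}$ is perfect of level $\eps$. Put
\begin{align*}
n(v)=x_1^2+\varpi x_2^2,\qquad q=n+q_0,\qquad b=b_q.
\end{align*}
Then $q$ has level $0$, and $b$ is perfect of level $\eps$ because $\eps<e_F$. If $E/F$ is tame and $v\in V\otimes E$, then $\val n(v)=2\min(\val x_1,\val x_2+\frac12)$. Call $v\neq0$ \emph{good} if $\val q(v)=2w(v)$, or equivalently $\val n(v)=2w(v)$.

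Identify $V\otimes V$ with $\End V$ by letting $v\otimes v'$ act as $v\,b(v',\cdot)$. For $g\in\Or(V)$ let $Z_g\in V\otimes V$ correspond to $1-g$. Since $b$ is perfect, the compact open subgroup $\Gamma_t$ of \eqref{Gamma}, $t\geq0$, is given by $w(Z_g)\geq t$, and
\begin{align}\label{additive}
w(Z_{gg'}-Z_g-Z_{g'})\geq w(Z_g)+w(Z_{g'})+\eps.
\end{align}
Two elements $g,g'\in\Gamma$ are congruent modulo $\Gamma_{t+}$ if and only if $w(Z_g-Z_{g'})>t$.

We produce isometries as follows. Let $\mathcal X$ be an $F$-space with a nondegenerate symmetric form $\langle\,,\rangle$. Let $\iota:\mathcal X\to V$ be linear, with adjoint $\iota^*$, and let $Y\in\GL(\mathcal X)$ satisfy $\langle Yx,x\rangle=q(\iota x)$. Then $Y+{}^tY=\iota^*\iota$, and a direct check shows
\begin{align}\label{Wall}
g=1-\iota Y^{-1}\iota^*\in\Or(V),\qquad g^{-1}=1-\iota\,{}^tY^{-1}\iota^*.
\end{align}
For example, let $x,y\in V$ with $w(x)+w(y)>0$. Take $\mathcal X=F^2$, $\iota=(x,y)$ and $Y=\left(\begin{smallmatrix}q(x)&1+b(x,y)\\-1&q(y)\end{smallmatrix}\right)$. The resulting isometry $k(x,y)$ is defined without reference to $w$, and inverting $Y$ gives
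\begin{align}\label{kxy}
w\big(Z_{k(x,y)}-(y\otimes x-x\otimes y)\big)>w(x)+w(y).
\end{align}

Next take for $\mathcal X$ a tame extension $E$ of degree $d$, with the trace form and the norm $\val$. The embeddings $\sigma:E\to\overline F$ identify $E\otimes\overline F$ with $\overline F^{\,d}$. By tameness, the standard basis of $\overline F^{\,d}$ splits the norm, with all weights $0$. Thus $Y\in\End_F(E)$ is a matrix $(Y_{\sigma\sigma'})$, and its exact level is $\val Y=\min\val Y_{\sigma\sigma'}$, which lies in $\Z_{(2)}\cup\{\infty\}$. For $v\in V\otimes E$ define $\iota_v(x)=\tr_{E/F}(xv)$. We say that $Y$ is \emph{adapted} to $v$ if $\langle Yx,x\rangle=q(\iota_vx)$ for all $x$, that is,
\begin{align*}
Y_{\sigma\sigma}=q(v)^\sigma,\qquad Y_{\sigma\sigma'}+Y_{\sigma'\sigma}=b(v^\sigma,v^{\sigma'}).
\end{align*}
If $Y$ is also invertible, let $g(v,Y)$ be the isometry \eqref{Wall}.

\begin{lem}\label{gv}
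For each $v\neq0$ there is an adapted $Y$ with $\val(Y-q(v))>2w(v)+\eps$. If $v$ is good, then for every such $Y$ the element $g=g(v,Y)$ lies in $\Gamma$, and
\begin{align}\label{Zgv}
w\big(Z_g-\tr_{E/F}(q(v)^{-1}v\otimes v)\big)>\eps.
\end{align}
Its class $g_v\in\Gamma/\Gamma_{\eps+}$ depends only on $v$, and $g_v^2=1$.
\end{lem}
\begin{proof}
By \eqref{nojump}, the inequality $\val b(v^\sigma,v^{\sigma'})\geq2w(v)+\eps$ is strict. So the quadratic form $q(\iota_vx)-\tr_{E/F}(q(v)x^2)$ on $E$ has a level greater than $2w(v)+\eps$. Represent it by a bilinear form which is triangular in a splitting $F$-basis of $E$. This gives $Y$. Formula \eqref{Zgv} follows from $Z_g=\sum(Y^{-1})_{\sigma\sigma'}v^\sigma\otimes v^{\sigma'}$. Finally $1-g^2=2(1-g)-(1-g)^2$. The first term has weight at least $e_F>\eps$, and the second has weight greater than $\eps$ by the strict inequality above.
\end{proof}

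Consider the space $E\oplus V\oplus E$ with the form $q(v)+\langle x,x'\rangle$. Let $\mathcal P=\mathcal M\mathcal N$ be the stabilizer of the first summand in its orthogonal group, so that $\mathcal M=\GL_F(E)\times\Or(V)$. Let $w_0$ interchange the two copies of $E$. The opposite unipotent radical $\Nbar$ consists of the matrices
\begin{align*}
\bar n(v,Y)=\begin{pmatrix}1&&\\\iota_v&1&\\-Y&-\iota_v^*&1\end{pmatrix},\qquad Y\text{ adapted to }v,
\end{align*}
and
\begin{align}\label{law}
\bar n(v,Y)\bar n(v',Y')=\bar n(v+v',Y+Y'+\iota_v^*\iota_{v'}).
\end{align}
If $Y$ is invertible, row and column elimination gives $\bar n(v,Y)\in\mathcal N\diag(-{}^tY^{-1},g(v,Y),-Y)w_0\mathcal N$. Let $\Nbar_0$ be the compact open subgroup defined by $w(v)\geq0$ and $\val Y\geq0$.

Let $\Pi$ be an irreducible unitary supercuspidal representation of $\GL_F(E)$ and $\pi$ an irreducible tempered representation of $\Or(V)$. On the normalized induction of $\Pi|\det|^s\otimes\pi$ from $\mathcal P$ we have the operator $M(s)\phi(h)=\int_{\mathcal N}\phi(w_0uh)\,du$. It converges absolutely for $\mathrm{Re}(s)\gg0$ and continues meromorphically. Let $\phi$ be the holomorphic section supported on $\mathcal P\Nbar_0$ and equal to a fixed vector $\xi$ on $\Nbar_0$. Changing variables from $\mathcal N$ to $\Nbar$ by the decomposition above, we obtain
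\begin{align}\label{integral}
M(s)\phi(1)=\int_{\Nbar_0}|\det Y|^s\,\big(\Pi(-{}^tY)\otimes\pi(g(v,Y)^{-1})\big)\xi\,d^*\bar n.
\end{align}
Here $d^*\bar n=|\det Y|^{-(2l+d-1)/2}\,d\bar n$, and this measure is invariant under conjugation by $\mathcal M$.

We use the following facts from \cite[Theorems~1.5.1 and 2.2.4, Proposition~2.3.1]{Art}; see also \cite{AG}.
\begin{enumerate}[label=(A\arabic*),leftmargin=*]
\item\label{A1} The representation $\pi$ has a bounded parameter $\varphi_\pi:W_F\times\SL_2(\C)\to\Or_{2l}(\C)$, whose determinant is the discriminant character of $V$. A sum of $c$ inequivalent irreducible orthogonal representations of $W_F$, of total dimension $2l$ and with this determinant, is the parameter of exactly $2^{c-1}$ representations of $\Or(V)$.
\item\label{A2} The operator $L(s,\varphi_\Pi\otimes\varphi_\pi)^{-1}L(2s,\wedge^2\varphi_\Pi)^{-1}M(s)$ is holomorphic at $s=0$.
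\end{enumerate}
In \ref{A2}, note that up to a translation $M(s)$ is the operator from $\mathcal P$ to the opposite parabolic subgroup. Its poles can therefore be read on the special orthogonal group. We put $\gamma(s,\pi\times\tau,\psi)=\gamma(s,\varphi_\pi\otimes\varphi_\tau,\psi)$.

If $V$ is split and $\pi$ is generic and supercuspidal, one may instead define $\varphi_\pi$ by the lift of \cite{CKPS}. Then \ref{A2} follows from \cite[\S~7]{Sh90} and \cite{Hen}, and by \cite{Kap} the factor $\gamma(s,\pi\times\tau,\psi)$ is the Rankin--Selberg factor used in \cite{AK}.

\section{The supercuspidal representations of $\Or(V)$}\label{supercuspidals}
By \eqref{additive}, the subgroup $\Gamma_{0+}/\Gamma_{\eps+}$ is central in $\Gamma/\Gamma_{\eps+}$, and $g\mapsto Z_g$ embeds it in the additive group $\{w(Z)>0\}/\{w(Z)>\eps\}$. Hence an irreducible representation $\varrho$ of $\Gamma/\Gamma_{\eps+}$ is given on $\Gamma_{0+}$ by the scalar
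\begin{align*}
\chi(g)=\psi(B(Z_g)),
\end{align*}
for some bilinear form $B:V\otimes V\to F$ of level $-\eps$. Fix any such $B$ and put $Q(v)=B(v\otimes v)$. The same formula defines $\chi$ as a function on $\Gamma$. It takes the values $\pm1$, because $\eps<e_F$, and $\chi(gk)=\chi(g)\chi(k)$ for $g\in\Gamma$ and $k\in\Gamma_{0+}$.

Let $\gr V$ be the graded module attached to $w$. It is free over $\gr F=\kappa[\varpi^{\pm1}]$. A form or an operator of a given level induces a homogeneous one on $\gr V$, which we denote by a bar. The forms $\bar b=\bar b_{q_0}$ and $\bar b_Q$ are alternating. Let $\Pf(T)$ and $\Pf_0(T)$ be the Pfaffians of $\bar b_Q+T\bar b$ on $\gr V$ and on $\gr V_0$. If $T$ is given the weight $-r$, the initial form of \eqref{f} is
\begin{align}\label{fbar}
\bar f=\Pf(T)^2+\varpi T\Pf_0(T)^2,\qquad\text{so that}\qquad\bar f'=\varpi\Pf_0(T)^2.
\end{align}
Its coefficient of $T^{2l}$ is $\det\bar b\neq0$. Hence each root $\beta$ of $f$ has $\val\beta\geq-r$, and the roots of $\bar f$ are the classes $\bar\beta$ in the part of degree $-r$ of $\gr\overline F$.

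\begin{lem}\label{plane}
Let $\beta$ be an isolated root, $E=F(\beta)$ and $R=Q+\beta q_0$. Then $E/F$ is tame and $b_R$ is perfect of level $-\eps$ on $V_0\otimes E$. The plane $P_\beta$ has a basis $u\in e_1+V_0\otimes E$, $u'\in e_2+V_0\otimes E$, and
\begin{align}\label{split}
w(xu+yu'+v_0)=\min(\val x,\val y+\tfrac12,w(v_0)),\qquad v_0\in V_0\otimes E.
\end{align}
The binary form $R(xu+yu')$ and the element $\beta$ satisfy the hypotheses of Proposition~\ref{characters}.
\end{lem}
\begin{proof}
A root $\beta$ is isolated if and only if $\bar\beta$ is a simple root of $\bar f$. By Hensel's lemma, $\beta$ then lies in the maximal tame extension, which contains an element of valuation $r$. By \eqref{fbar} we have $\Pf_0(\bar\beta)\neq0$, which is the perfectness. It follows that the $b_R$-orthogonal projection to $V_0\otimes E$ has level $0$. This gives $u$, $u'$ and \eqref{split}.

Write $R(xu+yu')=R_1x^2+Sxy+R_2y^2$. The bounds on the coefficients hold since $R$ has level $-\eps$. The equation $f(\beta)=0$ reads $S^2-4R_1R_2=\varpi(\beta-4\beta^2)$, and $\val(4R_1R_2/\varpi)\geq2e_F-2\eps>0$.
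\end{proof}
We write $\eta_R$ for the character attached to this binary form. By \eqref{split}, all nonzero vectors of $P_\beta$ are good.

\begin{prop}\label{irreducible}
Assume that all the roots of $f$ are isolated. Then every $g\in\Or(V)$ which intertwines $\chi|_{\Gamma_{0+}}$ lies in $\Gamma$. Consequently $\cInd_\Gamma^{\Or(V)}\varrho$ is irreducible and supercuspidal, and inequivalent $\varrho$ containing $\chi|_{\Gamma_{0+}}$ induce to inequivalent representations.
\end{prop}
\begin{proof}
Define an operator $X$ of level $-r$ by $b_Q(v,v')=b(Xv,v')$. We first observe that
\begin{align}\label{stable}
\gr V_0\text{ contains no nonzero $\bar X$-stable submodule.}
\end{align}
Indeed, otherwise $\gr V_0$ would contain an eigenvector of $\bar X$ after an extension of scalars. Both Pfaffians would vanish at its eigenvalue, which would then be a multiple root of $\bar f$. Note also that for $v\in V$, we have $\bar v\in\gr V_0$ if and only if $\val q(v)>2w(v)$.

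We claim that $g$ preserves $w$. Put $w'=w\circ g^{-1}$. With respect to $w'$, too, $q$ has level $0$ and $b$ is perfect of level $\eps$. Choose a basis $(v_i)$ which splits both norms \cite[Ch.~II, \S~1]{Weil}, and put $\delta_i=w'(v_i)-w(v_i)$. The $b$-dual basis $(v_i^*)$ also splits both, and $w'(v_i^*)-w(v_i^*)=-\delta_i$. So if $w'\neq w$, the maximum $\delta$ of $w'-w$ is positive. Let $\mathcal U\neq0$ be the span of the $\bar v_i$ with $\delta_i=\delta$. It lies in $\gr V_0$, because $\val q(v_i)\geq2w'(v_i)>2w(v_i)$ for these $i$.

Let $\delta_i=\delta>\delta_j$, and let $x\in Fv_i$, $y\in Fv_j^*$ satisfy $w(x)+w(y)=\eps$. Then $w'(x)+w'(y)>\eps$. By \eqref{kxy} for both norms, $k(x,y)\in\Gamma_\eps\cap g\Gamma_{\eps+}g^{-1}$. Since $g$ intertwines $\chi$,
\begin{align*}
1=\chi(k(x,y))=\psi(b_Q(x,y)).
\end{align*}
As $\psi$ is nontrivial on $\oo^*$, we get $\bar b_Q(\bar v_i,\bar v_j^*)=0$. If there are no such $x$ and $y$, the same holds for reasons of degree. Thus $\bar X\mathcal U\subset\mathcal U$, contrary to \eqref{stable}. This proves the claim.

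It follows that $g$ normalizes $\Gamma_{0+}$ and fixes $\chi|_{\Gamma_{0+}}$. Suppose $g\notin\Gamma$, so that the exact level $j$ of $h=g-1$ satisfies $0\leq j<\eps$. Let $w(x)+w(y)=\eps-j$ and $k=k(x,y)\in\Gamma_{0+}$. We have $Z_{gkg^{-1}}=(g\otimes g)Z_k$, and $g\otimes g-1$ has level $j$. By \eqref{kxy},
\begin{align*}
1=\chi(gkg^{-1})\chi(k)^{-1}=\psi\big(b_Q(gx,gy)-b_Q(x,y)\big)=\psi\big(b(g^{-1}(Xh-hX)x,y)\big).
\end{align*}
Hence $\bar X$ commutes with $\bar h$, and the image of $\bar h$ is a nonzero $\bar X$-stable submodule. On the other hand, $q(hv)=-b(v,hv)$ has valuation at least $2w(v)+j+\eps>2(w(v)+j)$. So this image lies in $\gr V_0$, again contrary to \eqref{stable}.

The remaining assertions are the usual consequences of Mackey theory; see \cite[\S~11.4]{BH06}.
\end{proof}

\section{The computation of the intertwining operator}\label{computation}
In this section $\beta$ is an isolated root, and we keep the notation of Lemma~\ref{plane}. Nothing is assumed about the other roots. Let $\eta$ be one of the two quadratic characters of $E^*$ which agree with $\eta_R$ on $\oo_E^*$. For a good vector $v\in V\otimes E$, define the operator
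\begin{align*}
a(v)=\eta(q(v))\varrho(g_v).
\end{align*}
The weights of good vectors form the group $\frac12\val E^*$. For $\omega$ in this group, put $a_\omega=a(u)$ if $\omega\in\val E^*$, and $a_\omega=a(u')$ otherwise.

\begin{lem}\label{good}
We have $a(v)=a_{w(v)}$ for nonzero $v\in P_\beta$. The integral of $a(v)$ over all good vectors of weight $\omega$ is a positive multiple of $a_\omega$.
\end{lem}
\begin{proof}
The function $\varrho^0=\chi\varrho$ on $\Gamma$ is constant on the cosets of $\Gamma_{0+}$. By \eqref{Zgv}, $\varrho^0(g_v)$ is therefore unchanged if we multiply $v$ by a scalar or add to it a vector of larger weight.

Let $v=xu+yu'+v_0$ be good of weight $\omega$, and put $n=n(v)=x^2+\varpi y^2$. By \eqref{nojump}, $\val(q_0(v)/n)>\eps$. Hence
\begin{align*}
\eta(q(v))=\eta(n)\psi_E(\beta q_0(v)/n),\qquad\chi(g_v)=\psi_E(Q(v)/q(v))=\psi_E(Q(v)/n).
\end{align*}
The product of these two signs is $\eta(n)\psi_E(R(v)/n)$. Since $R(v)=R(xu+yu')+R(v_0)$, Proposition~\ref{characters} gives
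\begin{align}\label{av}
a(v)=\psi_E(R(u))\cdot(\eta\eta_R)(n)\cdot\psi_E(R(v_0)/n)\cdot\varrho^0(g_v).
\end{align}
The character $\eta\eta_R$ is unramified. Also $\val x\neq\val y+\frac12$, so up to a vector of larger weight $xu+yu'$ equals $xu$ if $\omega\in\val E^*$, and $yu'$ otherwise. Thus \eqref{av} shows that
\begin{align}\label{tube}
a(v)=a_\omega\qquad\text{if }w(v_0)>\omega+\eps/2.
\end{align}
This contains the first assertion.

Fix $(x,y)$. By \eqref{split}, $v_0$ then ranges over the lattice $w(v_0)\geq\omega$. Adding to $v_0$ a vector $v'\in V_0\otimes E$ with $w(v')>\omega+\eps/2$ multiplies \eqref{av} by $\psi_E(b_R(v_0,v')/n)$. If $w(v_0)<\omega+\eps/2$, this character of $v'$ is nontrivial, because $b_R$ is perfect on $V_0\otimes E$. So these $v_0$ contribute $0$. The weight $\omega+\eps/2$ does not occur, by \eqref{nojump}. The remaining $v_0$ are those of \eqref{tube}.
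\end{proof}

\begin{cor}\label{eta}
The operators $\varrho(g_v)$, for nonzero $v\in P_\beta$, are scalars $\pm1$, and Theorem~\ref{main}~\eqref{main1} holds. The character $\eta_\beta$ agrees with $\eta_R$ on $\oo_E^*$.
\end{cor}
\begin{proof}
For $k\in\Gamma$ we have $kg_vk^{-1}=g_{kv}$, so the integrals of Lemma~\ref{good} commute with $\varrho(\Gamma)$. Thus $a(u)$ and $a(u')$ are scalars, and they are signs because $g_v^2=1$. Replacing $\eta$ by the other choice changes the sign of $a(u')$ and not that of $a(u)$. For exactly one choice, then, $a$ is constant on $P_\beta\setminus\{0\}$. This choice has the required properties.

The quotient of two characters with these properties is trivial on $U_E^{\eps+}$ and constant on $q(P_\beta\setminus\{0\})$. It is therefore trivial on the nonzero values of $x^2+\varpi y^2$, hence on $E^*$.
\end{proof}

From now on $\eta=\eta_\beta$, and $a_0=\pm1$ is the common value of the $a_\omega$. Put
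\begin{align*}
\mathbf J=E^*\{1+z\in\End_F(E):\val z>\eps\},\qquad\Lambda(y(1+z))=\eta(y)\psi(\tr\beta z).
\end{align*}
If $E\neq F$, then $\beta$ and the differences of its conjugates all have valuation $-r$. So $(E/F,\eta)$ is a minimal admissible pair, and the level of $\eta$ is odd in the normalized valuation of $E$. Therefore $\Pi=\cInd_{\mathbf J}^{\GL_F(E)}\Lambda$ is irreducible and supercuspidal \cite[\S~2]{BH05}. If $E=F$, then $\Pi=\eta$. Extended by zero, $\Lambda$ is a matrix coefficient of $\Pi$. Its value on $Y\in\mathbf J$ is $\eta(y)$, where $y\in E$ is defined by $Y_{\sigma\sigma}=y^\sigma$. In particular
\begin{align}\label{Lambda}
\Lambda({}^tY)=\Lambda(Y)=\eta(q(v))\qquad\text{if $Y\in\mathbf J$ is adapted to $v$.}
\end{align}

Let $\pi$ be an irreducible tempered representation containing $\varrho$, and choose a $\Gamma$-equivariant projection $\mathrm{pr}:\pi\to\varrho$. Put $\Phi(g)=\mathrm{pr}\circ\pi(g^{-1})|_\varrho$. By \eqref{integral}, the entries of
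\begin{align*}
I(s)=\int_{\Nbar_0}|\det Y|^s\Lambda(Y)\Phi(g(v,Y))\,d^*\bar n
\end{align*}
are matrix coefficients of $M(s)$ on holomorphic sections, up to the sign $\eta(-1)$.

\begin{lem}\label{bad}
The elements $\bar n(v,Y)$ for which $v$ is not good contribute $0$ to $I(s)$.
\end{lem}
\begin{proof}
Fix $\omega\geq0$ and $\nu>2\omega$, and consider the set $\Omega$ of those $\bar n(v,Y)$ with $Y\in\mathbf J$, $w(v)=\omega$ and $\val q(v)=\nu$. Put $\omega'=\nu-\omega+\eps>\omega$. By \eqref{law}, the elements $\bar n(v',Y')$ with
\begin{align*}
v'\in V_0\otimes E,\qquad w(v')\geq\omega',\qquad\val Y'\geq2\omega'
\end{align*}
form a compact subgroup $\mathcal K$ of $\Nbar_0$. By Lemma~\ref{gv}, every $v'$ satisfying the first two conditions occurs. We average the integrand over right translations by $\mathcal K$.

Write $\iota=\iota_v$, $\iota'=\iota_{v'}$, $\iota_1=\iota+\iota'$ and $Y_1=Y+Y'+\iota^*\iota'$. Then $\val(\iota^*\iota')\geq\nu+r$ and $2\omega'>\nu+r$. So $\Omega\mathcal K=\Omega$ and $|\det Y_1|=|\det Y|$. By \eqref{Lambda},
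\begin{align}\label{phase1}
\Lambda(Y_1)=\eta(q(v+v'))=\Lambda(Y)\,\psi_E\big(\beta b_{q_0}(v,v')/q(v)\big).
\end{align}
Put $g=g(v,Y)$, $g_1=g(v+v',Y_1)$ and $k=g^{-1}g_1$. Using \eqref{Wall} and $\iota^*\iota_1={}^tY+Y_1-Y'$, we find
\begin{align*}
1-k=\iota'Y_1^{-1}\iota_1^*-\iota\,{}^tY^{-1}\iota'^*+\iota\,{}^tY^{-1}Y'Y_1^{-1}\iota_1^*.
\end{align*}
As tensors, the first two terms have weight at least $\omega+\omega'-\nu=\eps$. The third has weight at least $2\omega+2\omega'-2\nu=2\eps$. Hence $k\in\Gamma_\eps$, and modulo weights greater than $\eps$,
\begin{align*}
Z_k\equiv\tr_{E/F}\big(q(v)^{-1}(v'\otimes v-v\otimes v')\big).
\end{align*}
Consequently
\begin{align}\label{phase2}
\Phi(g_1)=\chi(k)\Phi(g)=\psi_E\big(b_Q(v,v')/q(v)\big)\Phi(g).
\end{align}

Write $v=xu+yu'+v_0$. By \eqref{phase1} and \eqref{phase2}, the translation multiplies the integrand by $\psi_E(b_R(v_0,v')/q(v))$. Since $v$ is not good, \eqref{split} gives $w(v_0)=\omega$. As $b_R$ is perfect of level $-\eps$ on $V_0\otimes E$ and $\omega+\omega'-\eps=\nu$, this character of $\mathcal K$ is nontrivial. So the integral over $\Omega$ vanishes.
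\end{proof}

\begin{cor}\label{pole}
Let $q_E$ be the cardinality of the residue field of $E$. There are $c_0,c_1>0$ such that
\begin{align*}
I(s)=a_0\,\frac{c_0+c_1q_E^{-s}}{1-q_E^{-2s}}.
\end{align*}
In particular, $M(s)$ has a pole at $s=0$.
\end{cor}
\begin{proof}
Let $\mathrm{Re}(s)\gg0$. By Lemma~\ref{bad} we may assume that $v$ is good, of weight $\omega\geq0$. The adapted $Y\in\mathbf J$ are then those of Lemma~\ref{gv}. They form a coset of a lattice of alternating operators, and this lattice depends only on $\omega$. On the coset $\Lambda(Y)\Phi(g(v,Y))=a(v)$ and $|\det Y|=q_E^{-j}$, where $j\geq0$ is the normalized valuation of $q(v)$ in $E$. Lemma~\ref{good} now gives $I(s)=a_0\sum_{j\geq0}c_jq_E^{-js}$ with $c_j>0$. For a uniformizer $\varpi_E$, the substitution $(v,Y)\mapsto(\varpi_Ev,\varpi_EY\varpi_E)$ preserves $d^*\bar n$, $\Lambda(Y)$ and $g(v,Y)$. Hence $c_{j+2}=c_j$.
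\end{proof}

\section{The Langlands parameter}\label{parameter}

\begin{proof}[Proof of Theorem~\ref{main} and Corollary~\ref{poles}]
Part~\eqref{main1} is Corollary~\ref{eta}. We next show that $\varphi_\Pi=\varphi_\beta$. This is clear if $E=F$. Otherwise, the essentially tame correspondence \cite{BH05} gives $\varphi_\Pi=\Ind_{W_E}^{W_F}(\eta\mu)$ for some tamely ramified character $\mu$. Since $\Lambda$ is real, $\Pi$ is self-dual. So an $F$-automorphism of $E$ carries $\eta\mu$ to $\eta\mu^{-1}$. It fixes $\bar\beta$, hence is trivial, and $\mu^2=1$. As $p=2$, the character $\mu$ is unramified. Comparing $\det\varphi_\Pi$ with the central character $\eta|_{F^*}$ of $\Pi$ gives $\mu|_{F^*}=\det\Ind_{W_E}^{W_F}1$. The ramification index of $E/F$ is odd, so this determines $\mu$, and $\mu=\mu_E$.

Thus $\varphi_\beta$ is irreducible. It is orthogonal, being induced from a quadratic character, so $L(2s,\wedge^2\varphi_\beta)$ is holomorphic at $s=0$. By Corollary~\ref{pole} and \ref{A2}, $L(s,\varphi_\beta\otimes\varphi_\pi)$ has a pole at $s=0$. This proves part~\eqref{main2}.

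The restriction of $\varphi_\beta$ to the ramification subgroup $W_F^r$ determines the Galois orbit of $\bar\beta$. So in part~\eqref{main3} the $\varphi_\beta$ are pairwise inequivalent. Their dimensions add up to $2l$, and part~\eqref{main3} follows from part~\eqref{main2} and Proposition~\ref{irreducible}.

Finally, the order of the pole of $\gamma(s,\varphi_\pi\otimes\varphi_\tau,\psi)$ at $s=1$ is the multiplicity of $\varphi_\tau$ in $\varphi_\pi$. If $\beta\in F$, then $g_v$ is the reflection in $v$, and each element of $\SO(P_\beta)$ is a product of two reflections. The corollary follows.
\end{proof}

In particular, for $\pi$ as in part~\eqref{main3} and for every character $\tau$ of $F^*$,
\begin{align*}
\gamma(s,\pi\times\tau,\psi)=\prod_\beta\lambda_{E/F}(\psi)\,\gamma\big(s,\eta_\beta\mu_E\cdot(\tau\circ N_{E/F}),\psi_E\big),\qquad E=F(\beta),
\end{align*}
where $\lambda_{E/F}$ is the Langlands constant and the factors on the right are those of Tate.

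We now recover the dyadic case of \cite[Theorem~1.1]{AK}. Let $l\geq3$, and let $V$ have a hyperbolic basis $v_1,\ldots,v_l,v_{-l},\ldots,v_{-1}$. Since $p=2$, every simple supercuspidal representation is induced from a character of $\langle g_\chi\rangle I^+$ which is given on the pro-unipotent Iwahori subgroup $I^+$ by
\begin{align}\label{generic}
h\mapsto\psi(h_{1,2}+\cdots+h_{l-1,l}+h_{l-1,l+1}+\varpi^{-1}h_{2l-1,1}),
\end{align}
for a suitable uniformizer $\varpi$ \cite[\S~3]{AK}. Taking $\alpha=-1$ in \textit{loc.\ cit.}, the element $g_\chi$ is the product of the reflections in $e_1=v_l+v_{-l}$ and $e_2=v_1+\varpi v_{-1}$. Let $\zeta=\pm1$ be the value of the inducing character on $g_\chi$.

\begin{prop}\label{simple}
This representation occurs in the restriction to $\SO(V)$ of a representation $\pi$ as in Theorem~\ref{main}~\eqref{main3}, with
\begin{align*}
r=1/(2l-1),\qquad f=(-1)^l\varpi T(\varpi T^{2l-1}+4T-1).
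\end{align*}
Its parameter is the sum of an irreducible representation of dimension $2l-1$ and the unramified character $\tau$ with $\tau(\varpi)=\zeta$.
\end{prop}
\begin{proof}
Let $V_0$ have the basis $v_1,\ldots,v_l,v_{-2},\ldots,v_{-(l-1)}$. Adjoin $e_1$ and $e_2$, and assign the weights $w(e_1)=0$, $w(e_2)=\frac12$, $w(v_l)=-\eps$ and
\begin{align*}
w(v_i)=2(l-i)\eps\quad(1\leq i<l),\qquad w(v_{-i})=-(2(l-i)+1)\eps\quad(1<i<l).
\end{align*}
Then $q$ has the shape required in \S~\ref{notation}. Also $w(v_{-l})=-\eps$ and $w(v_{-1})=-2l\eps$. Let $B$ take the value $1$ on $v_{l-1}\otimes v_l$ and on $v_i\otimes v_{-i-1}$ for $1\leq i\leq l-2$, and $0$ on the other basis tensors. It has level $-\eps$.

A root element $g$ has $Z_g=c(v_i\otimes v_j-v_j\otimes v_i)$. From the weights we see that the group of a positive affine root of height $m$ lies in $\Gamma_{(2m-1)\eps}$. The diagonal part of $I^+$ lies in $\Gamma_{1-2\eps}\subset\Gamma_{\eps+}$. So $I^+\subset\Gamma_\eps$. Evaluating on the simple affine roots, with $v_{-l}=e_1-v_l$ and $\varpi v_{-1}=e_2-v_1$, shows that $\chi|_{I^+}$ is \eqref{generic}.

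In the order $e_1,v_l,v_{l-1},v_{-(l-1)},\ldots,v_{-2},v_1,e_2$, the Gram matrix of $Q+Tq_0$ is tridiagonal. Its diagonal is zero and the adjacent entries are $T,1,T,\ldots,1,\varpi T$. This gives $f$, all of whose roots are isolated. The plane $P_0$ is spanned by $e_1$ and $e_2$, and $Q$ vanishes on it. By Corollary~\ref{eta}, $\varrho(g_\chi)$ is a sign, and the character attached to the root $0$ is unramified with value $\varrho(g_\chi)$ at $\varpi$. Both signs occur, because $g_\chi\notin\Gamma_{0+}$ and so $\Ind_{\Gamma_{0+}}^\Gamma\chi$ has trace $0$ at $g_\chi$. Choose $\varrho$ with $\varrho(g_\chi)=\zeta$, and apply Frobenius reciprocity and Theorem~\ref{main}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{exhaustion}]
\textit{Step 1: the shape of $\varphi$.} On wild inertia, $\varphi$ is a sum of $2l$ quadratic characters. They are distinct, since their pairwise products have slope $r>0$. The Weil group permutes the corresponding lines, which are nondegenerate. So
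\begin{align*}
\varphi=\bigoplus_{i=1}^c\Ind_{W_{E_i}}^{W_F}\eta_i,
\end{align*}
with $E_i/F$ tame and $\eta_i$ quadratic. Over a tame Galois extension $F'$ containing the $E_i$, we obtain $2l$ quadratic characters whose pairwise products have level $r$.

A positive level of a quadratic character of $F'^*$ is either less than $2e_F$ and odd in the normalized valuation, or equal to $2e_F$. The product of two characters of level $2e_F$ has smaller level. Since $2l\geq3$, it follows that $r<2e_F$ and that $r$ is a quotient of odd integers.

Suppose one of the $2l$ characters has level $r'>r$. Then all of them do, with the same leading term. If $r'=2e_F$, we lower the level by twisting with the character of $F(\sqrt\varpi)/F$. Otherwise the leading term is a Galois invariant element of $\gr F'$, hence an element of $\gr F$, of odd degree. Some character $\eta_{Sxy}$ of $F^*$, formed with $r'$ in place of $r$, has this leading term, and twisting by it lowers the level. So after a twist by a quadratic character $\tau_0$, all the $\eta_i$ have level at most $r$.

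This twist does no harm. The spinor norm of $E\oplus V\oplus E$ restricts to $\det\cdot\sn$ on $\mathcal M$, so the pole of Corollary~\ref{pole} persists for $\Pi\otimes(\tau_0\circ\det)$ and $\pi\otimes(\tau_0\circ\sn)$. Thus for $\pi$ as in Theorem~\ref{main}~\eqref{main3}, the parameter of $\pi\otimes(\tau_0\circ\sn)$ is $\varphi_\pi\otimes\tau_0$. We may therefore assume $\tau_0=1$.

\textit{Step 2: two polynomials.} Put $\mathcal E=\prod E_i$. By Proposition~\ref{characters} there are $S,\beta\in\mathcal E$, with $\varpi(\beta-4\beta^2)=S^2$, such that $\eta_i=\eta_{Sxy}$ on the units of each factor. Let $S_j$ and $\beta_j$, $1\leq j\leq2l$, be their images in $\overline F$. The classes $\bar\beta_j=\bar S_j^2/\varpi$ in degree $-r$ are distinct, hence so are the classes $\bar S_j$ in degree $\frac12-\eps$.

By the Vandermonde determinant in the $\bar S_j$, the elements $\beta^i$ and $S\beta^i$, $0\leq i<l$, form a basis of $\mathcal E$. So there are $A,C\in F[t]$, with $A$ monic of degree $l$ and $\deg C<l$, such that
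\begin{align*}
A(\beta)=S\,C(\beta).
\end{align*}
Extend $\val$ to $F[t]$ as the Gauss valuation with $\val t=-r$. Cramer's rule gives $\val A=-lr$ and $\val C\geq-lr+\eps-\frac12$. Let $\bar A$ and $\bar C$ be the classes in these degrees. The polynomial $\bar A(z^2/\varpi)+z\bar C(z^2/\varpi)$ has the $2l$ distinct roots $\bar S_j$, and its derivative is $\bar C(z^2/\varpi)$. Therefore $\bar A$ and $\bar C$ are coprime, and $\bar C(\bar\beta_j)\neq0$.

\textit{Step 3: the space.} Let $L=F[t]/(A)$, normed by $\val$ on representatives of degree less than $l$. For $x\in L$, let $\lambda(x)$ be the coefficient of $t^{-1}$ in the expansion of $xC/A$ at infinity. Since $\bar C$ is invertible modulo $\bar A$, the pairing $\lambda(xy)$ is perfect of level $-\eps-\frac12$. On $V=L\oplus L$ define
\begin{align*}
&w(x,y)=\min(\val x-\eps-\tfrac12,\val y-\eps),\qquad x_1=\lambda(x),\qquad x_2=\lambda(y),\\
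&q_0(x,y)=\lambda(xy),\qquad B\big((x,y)\otimes(x',y')\big)=-\lambda(txy').
\end{align*}
The bound $\val\lambda(x)\geq\val x-\eps-\frac12$ is attained, by perfectness. So $x_1$ and $x_2$ are the first two coordinates for a splitting basis with $w_1=0$ and $w_2=\frac12$, and all the conditions of \S~\ref{notation} and \S~\ref{supercuspidals} hold. The subspace $\ker\lambda\oplus0$ is totally singular of dimension $l-1$, and its orthogonal complement is $L\oplus F$. Hence $\SO(V)$ is quasi-split, and $q$ is Witt equivalent to the binary form
\begin{align}\label{kernel}
x^2+xy+\varpi\lambda(1)^2y^2.
\end{align}

Put
\begin{align*}
\mathbf u=\frac{A(\beta)-A(t)}{(\beta-t)\,C(\beta)}\in L\otimes\mathcal E.
\end{align*}
Then $(\beta-t)\mathbf u=S$, and $\lambda(\mathbf u)=1$ by the residue theorem. For $R=Q+\beta q_0$ we have $R(x,y)=\lambda((\beta-t)xy)$. So the vectors $u=(\mathbf u,0)$ and $u'=(0,\mathbf u)$ are $b_R$-orthogonal to $V_0$, and $R(xu+yu')=Sxy$. It follows that $f(\beta)=0$. The roots of $f$ are thus the $\beta_j$, and they are all isolated.

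Let $\varrho$ be any irreducible representation of $\Gamma$ containing $\chi|_{\Gamma_{0+}}$. By Theorem~\ref{main} and Corollary~\ref{eta}, the parameter of $\cInd\varrho$ is obtained from $\varphi$ by twisting the $\eta_i$ by unramified quadratic characters. In particular the discriminant character of $V$ is unramified. The form \eqref{kernel} has a ramified discriminant if the odd integer $\val(\varpi\lambda(1)^2)$ is negative, and is split otherwise. Hence $V$ is split.

\textit{Step 4: the signs.} Let $g_i,g_i'\in\Gamma/\Gamma_{\eps+}$ be the elements attached to the $E_i$-components of $u$ and $u'$. Since $q(u)=1$ and $q(u')=\varpi$, the character of $E_i^*$ in Theorem~\ref{main}~\eqref{main1} takes the value $\varrho(g_ig_i')$ at $\varpi$. We claim that the $2c-2$ signs $\varrho(g_i),\varrho(g_i')$, $i<c$, can be prescribed arbitrarily.

Let $g$ be a nonempty product of distinct elements among these $g_i$ and $g_i'$. By \eqref{additive} and \eqref{Zgv}, modulo positive weights
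\begin{align*}
Z_g\equiv\sum_{j\in J}u_j\otimes u_j+\varpi^{-1}\sum_{j\in J'}u_j'\otimes u_j'.
\end{align*}
Here $J$ and $J'$ are proper subsets of $\{1,\ldots,2l\}$, not both empty, and the two sums lie in different summands of $V\otimes V$. The coordinates of $\bar C(\bar\beta_j)\bar{\mathbf u}_j$ are the values at $\bar\beta_j$ of a basis of the polynomials of degree less than $l$. The products of these polynomials span those of degree at most $2l-2$. So any $2l-1$ of the tensors $\bar{\mathbf u}_j\otimes\bar{\mathbf u}_j$ are linearly independent, and $g\notin\Gamma_{0+}$. The trace of $g$ on $\Ind_{\Gamma_{0+}}^\Gamma\chi$ is therefore
\begin{align*}
\sum_\varrho(\dim\varrho)^2\varrho(g)=0.
\end{align*}
The claim follows by Fourier inversion on $\{\pm1\}^{2c-2}$.

Choose the signs $\varrho(g_i)$, $i<c$, at will. Then choose the $\varrho(g_i')$ so that the first $c-1$ summands of the parameter are those of $\varphi$. Twisting $\eta_c$ by the nontrivial unramified quadratic character changes the determinant, because $E_c/F$ has odd ramification index. As $V$ is split, the last summand must agree as well. By Proposition~\ref{irreducible} we obtain $2^{c-1}$ inequivalent representations with parameter $\varphi$. By \ref{A1} this is the whole packet.
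\end{proof}

\section{The quadratic characters of a dyadic field}\label{quadratic}
It remains to prove Proposition~\ref{characters}. Let $E/F$ be tame with ramification index $m$, and choose a uniformizer $\varpi_E$ such that $\varpi_E^m/\varpi$ is a Teichm\"uller representative. For a Teichm\"uller representative $a$, the trace of $a\varpi_E^i$ vanishes unless $m$ divides $i$. So by \eqref{psi}, $\psi_E(\sum a_i\varpi_E^i)=(-1)^{\tr a_0}$ on elements of valuation greater than $-e_F$, where $\tr$ is the trace to $\mathbb F_2$. Squaring is additive modulo $2$, and $m$ is odd. Hence
\begin{align}\label{Frobenius}
\psi_E(z^2)=\psi_E(z)\quad\text{if }\val z^2>-e_F,\qquad\psi_E(\varpi z^2)=1\quad\text{if }\val(\varpi z^2)>-e_F.
\end{align}

\begin{proof}[Proof of Proposition~\ref{characters}]
Let $K=E(\sqrt{-\varpi})$ and $N=N_{K/E}$. For $k=x+y\sqrt{-\varpi}\neq0$ put $h(k)=xy/Nk$ and $j(k)=\varpi y^2/Nk$. Then $\val h\geq-\frac12$ and $\val j\geq0$. Writing $h,j$ and $h',j'$ for the values at $k$ and $k'$, we have
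\begin{align*}
h(kk')=h+h'-2(hj'+h'j),\qquad j(kk')=j+j'-2jj'+2\varpi hh'.
\end{align*}
Since $\eps<e_F$, it follows that
\begin{align*}
\theta(k)=\psi_E\big(R(x,y)/Nk-R_1\big)=\psi_E\big(Sh(k)+(R_2/\varpi-R_1)j(k)\big)
\end{align*}
is a character of $K^*$ with values $\pm1$. Likewise $1+z\mapsto\psi_E(\beta z)$ is a character of $U_E^{\eps+}$ with values $\pm1$. We check that these two characters are compatible.

Suppose $Nk=1+z$ with $\val z>\eps$, and write $x=1+x'$. Then $z=2x'+x'^2+\varpi y^2$. Put $\mu=\min(\val x',\val y+\frac12)$. If $\mu\leq\eps/2$, then $\val z=2\mu\leq\eps$, which is false. So $\mu>\eps/2$, and this gives $\theta(k)=\psi_E(Sy)$. On the other hand, substituting $4\beta^2+S^2/\varpi$ for $\beta$ and using \eqref{Frobenius},
\begin{align*}
\psi_E(\beta x'^2)&=\psi_E\big((2\beta x')^2\big)\,\psi_E\big((Sx')^2/\varpi\big)=\psi_E(2\beta x'),\\
\psi_E(\beta\varpi y^2)&=\psi_E\big(\varpi(2\beta y)^2\big)\,\psi_E\big((Sy)^2\big)=\psi_E(Sy).
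\end{align*}
All four arguments in the middle have valuation greater than $-\eps$, so \eqref{Frobenius} applies. Since $4\beta x'\in\pp_E$, we get $\psi_E(\beta z)=\psi_E(Sy)=\theta(k)$.

In particular $\theta$ is trivial on the kernel of $N$, and the two characters glue to a quadratic character of $N(K^*)U_E^{\eps+}$. The subgroup $N(K^*)$ has index $2$ in $E^*$. It does not contain $1+4\oo_E$, because this group contains the discriminant of the unramified quadratic extension, and $-\varpi$ has odd normalized valuation in $E$. Hence $N(K^*)(1+4\oo_E)=E^*$. As $1+4\oo_E\subset U_E^{r+}$, the first part follows.

The character $\eta_{Sxy}$ is determined by its values on $N(K^*)$ and its triviality on $1+4\oo_E$. It is therefore independent of $\eps$ and additive in $S$. Let $\eta$ be a quadratic character of level $r'$, with $0<r'\leq r$. Write $\eta(1+z)=\psi_E(\beta'z)$ for $\val z\geq r'$. Since $r'<2e_F$, the normalized valuation of $\beta'$ is odd, so $\beta'$ has the same leading term as $S^2/\varpi$ for some $S\in E$. By the first part with $r'$ in place of $r$, the product $\eta\eta_{Sxy}$ has level less than $r'$. Repeating this, we reach a quadratic character of level $0$. Such a character is trivial on $\oo_E^*$, because the residue field has characteristic $2$. This proves the second part.
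\end{proof}

\end{document}
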